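# A short proof of smoothed linear convergence in zero-sum games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides and Sandholm proved that three gradient-based algorithms solve a Gaussian-perturbed $n\times m$ zero-sum game in $\mathrm{poly}(n,m,1/\sigma)\log(1/\epsilon)$ iterations with high probability. The core of their theorem is an inverse-polynomial error bound. We derive this bound from two elementary facts: a random linear term isolates the minimizer of a function, and shrinking a set slightly toward a point of bounded norm loses little Gaussian measure. The proof never inverts a matrix or estimates a least singular value. It also gives a stronger tail bound, and it needs only one random number per row and per column.

## 1. Introduction

### The theorem

Let $\Delta_n$ be the probability simplex in $\mathbb R^n$, let $Z=\Delta_n\times\Delta_m$, and put $N=n+m$. Unmarked norms are Euclidean for vectors and spectral for matrices. In the game $\min_x\max_y x^\top Ay$, the *duality gap* of $z=(x,y)\in Z$ is
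$$\Phi(z)=\max_j (A^\top x)_j-\min_i (Ay)_i .$$
By the minimax theorem $\min\Phi=0$, and the minimizers are the equilibria. If there is a unique equilibrium $z^*$, define the *error-bound modulus*
$$\kappa(A)=\inf_{z\in Z\setminus\{z^*\}}\frac{\Phi(z)}{\|z-z^*\|}.$$
Otherwise set $\kappa(A)=0$.

In the *smoothed model*, $A=\bar A+G$. Here $\bar A\in[-1,1]^{n\times m}$ is arbitrary, and $G$ has independent $\mathcal N(0,\sigma^2)$ entries with $0<\sigma\le1$.

**Theorem 1 (error bound).** *In the smoothed model, for every $t>0$,*
$$\Pr[\kappa(A)<t]\le Kt,\qquad\text{where}\quad K=\frac{600\,nmN^3\ln(2nm)}{\sigma^3}.$$

The algorithms are optimistic gradient descent/ascent (OGDA), extragradient descent/ascent (EGDA), and iterated Nesterov smoothing (IterSmooth). Section 5 recalls their definitions. The first two use a step size $\eta=\theta/\|A\|$ with a constant $\theta\in(0,1/4]$. The third uses a constant restart ratio $\rho>1$. Implied constants depend only on $\theta$ and $\rho$. Put
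$$\Lambda(q)=\sqrt{nm}\,\Big(1+\sqrt{2\ln(2nm/q)}\Big).$$

**Theorem 2 (smoothed linear convergence).** *Let $0<p<1$ and $\Lambda=\Lambda(p/2)$. In the smoothed model, with probability at least $1-p$, the following hold for all starting points and all $\epsilon\in(0,1/2]$.*

- *OGDA and EGDA have gap at most $\epsilon$ at every iterate after the first $O\big((\Lambda K/p)^2\log(\Lambda/\epsilon)\big)$.*
- *IterSmooth reaches gap at most $\epsilon$ within $O\big((\Lambda K/p)\log(\Lambda/\epsilon)\big)$ gradient iterations.*

Taking $p=1/\mathrm{poly}(nm)$ gives $\mathrm{poly}(n,m,1/\sigma)\log(1/\epsilon)$ iterations. This is the main theorem of Anagnostides and Sandholm [1, Theorem 1.2]. Theorem 1 likewise implies their error bound [1, Theorem 1.4 and Corollary 1.5]. Their separate results on optimistic multiplicative weights and on support-stable games are not treated here.

### Previous work

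Linear convergence under an error bound is due to Tseng [2] for EGDA, Gilpin, Peña and Sandholm [3] for IterSmooth, and Wei, Lee, Zhang and Luo [4] for OGDA. The difficulty is to bound $\kappa$, which can be arbitrarily small in the worst case.

The only earlier proof of a smoothed bound that I know is the one in [1], which adapts the method of Spielman and Teng [5]. It eliminates one variable for each player and forms a reduced matrix on the equilibrium supports. It then bounds $\kappa$ through three quantities: the least positive equilibrium probability, the least positive slack, and the near-singularity of the reduced matrix. Each quantity needs its own anti-concentration argument, carried out after conditioning on the supports and making a nonlinear change of variables. Combining Theorem 3.6 and Propositions 3.8–3.10 of [1] gives $\kappa\gtrsim p^4\sigma^8/\mathrm{poly}(n,m)$ with probability $1-p$, up to logarithmic factors.

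Related results in other models include Xiong's analysis of restarted PDHG on random linear programs [6] and Friedlander's smoothed stability bounds for 0/1 polytopes [7].

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. One argument replaces both the deterministic characterization in [1] and the three conditional-density estimates. It uses neither strict complementarity nor a nondegeneracy theorem. It also gives three improvements.

1. With probability $1-p$ we get $\kappa\ge p\sigma^3/\mathrm{poly}(n,m)$. The linear dependence on $p$ is optimal: for $n=2$, $m=1$ and $\bar A=0$, one has $\kappa=|G_{11}-G_{21}|/\sqrt2$.
2. It suffices to add a random constant to each row and each column of an arbitrary matrix (Corollary 6).
3. IterSmooth takes $\mathrm{poly}(n,m,1/\sigma)\log^3(1/\epsilon)$ iterations *in expectation* (Corollary 8). Bounds in expectation were left open in [1, Appendix B.1].

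### The idea, and its sources

Add random constants $a_i$ to the rows and $b_j$ to the columns. The row player then minimizes a piecewise linear function. Its least slope at the minimizer is determined by $a$ and the set of tight constraints, with no further dependence on $b$.

By moving $b$ slightly, we can keep the same constraints tight and give all the others a definite margin. This costs only a factor of two in probability. A small slope then persists along a segment of definite length, so two well-separated points are both nearly optimal. The randomness of $a$ makes that unlikely.

The ingredients have precedents. Lemma 3 is a continuous form of the isolation lemma [8, 9], and similar coordinatewise stability arguments appear in online learning [10, 11]. Kelner and Spielman [12] used random right-hand sides to obtain long edges in their analysis of the simplex method; see also [13]. For mean-payoff games, Loff and Skomra [14] compare a polyhedral cell with its translate by a vector deep inside it. Our shrinking step is a variant of that device. Splitting Gaussian noise into independent parts appears in [15]. None of these works is needed to check the proofs below.

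## 2. Two elementary lemmas

Say that $f:\Delta_n\to\mathbb R$ has a *$(t,r)$-tie* if there are $x,w\in\Delta_n$ with
$$\|x-w\|_\infty\ge r\qquad\text{and}\qquad f(x),\,f(w)\le\min f+tr .$$

**Lemma 3 (isolation).** *Let $g:\Delta_n\to\mathbb R$ be continuous. Let $a_1,\dots,a_n$ be independent with densities at most $\phi$, and put $f(x)=g(x)+a^\top x$. For all $t,r>0$, the probability that $f$ has a $(t,r)$-tie is at most $8n\phi t/r$. In particular, $f$ almost surely has a unique minimizer.*

*Proof.* Fix $i$ and condition on the other coordinates of $a$. Let $V(u)$ be the value of $\min f$ when $a_i=u$. As a minimum of affine functions with slopes in $[0,1]$, the function $V$ is concave, nondecreasing and 1-Lipschitz. Put $h=4t$ and
$$q(u)=V(u)-V(u-h)\in[0,h],\qquad W(u)=q(u)-q(u+h)\ge0 .$$
For every $U>0$,
$$\int_{-U}^{U}W=\int_{-U}^{-U+h}q-\int_U^{U+h}q\le h^2 .$$
Hence $\mathbb E\,W(a_i)\le\phi h^2$.

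Suppose $x,w$ form a tie with $w_i-x_i\ge r$. Since $V(a_i+h)\le f(x)+hx_i$ and $V(a_i-h)\le f(w)-hw_i$,
$$W(a_i)=2V(a_i)-V(a_i+h)-V(a_i-h)\ge hr-2tr=2tr .$$
By Markov's inequality, this has probability at most $\phi h^2/(2tr)=8\phi t/r$. Sum over $i$. For uniqueness, let $t\to0$ for each of $r=1,\frac12,\frac13,\dots$ ∎

**Lemma 4 (shrinking).** *Let $\gamma$ be the law $\mathcal N(0,\tau^2 \mathrm{Id}_m)$. For every Borel set $C\subseteq\mathbb R^m$, every $c\in\mathbb R^m$ and every $0<\delta<1$,*
$$\gamma\big((1-\delta)C+\delta c\big)\ge(1-\delta)^m\,e^{-\delta\|c\|^2/(2\tau^2)}\,\gamma(C).$$

*Proof.* The map $b\mapsto(1-\delta)b+\delta c$ multiplies volume by $(1-\delta)^m$. By convexity, $\|(1-\delta)b+\delta c\|^2\le\|b\|^2+\delta\|c\|^2$. So the Gaussian density at the image of $b$ is at least $e^{-\delta\|c\|^2/(2\tau^2)}$ times the density at $b$. ∎

## 3. The error bound for one player

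**Proposition 5.** *Fix $M\in[-R,R]^{n\times m}$ and $0<\tau\le R$. Let $a\in\mathbb R^n$ and $b\in\mathbb R^m$ have mutually independent $\mathcal N(0,\tau^2)$ entries, and put*
$$f(x)=a^\top x+\max_j\,(M^\top x+b)_j .$$
*Let $t>0$. Except with probability at most $71\,n^2mR^2t/\tau^3$, the function $f$ has a unique minimizer $x^*$ on $\Delta_n$, and*
$$f(x)-f(x^*)\ge t\,\|x-x^*\|_\infty\quad\text{for all }x\in\Delta_n .$$

*Proof.* The case $n=1$ is trivial, so let $n\ge2$. All sets below are semialgebraic, hence measurable.

**Step 1: patterns and slopes.** For $x\in\Delta_n$, write
$$M^\top x+b=v\mathbf 1-s,\tag{1}$$
where $v$ is the largest coordinate of the left side. The *slack vector* $s$ is nonnegative and has a zero coordinate. The *pattern* of $x$ is $(I,J)=(\operatorname{supp}x,\operatorname{supp}s)$. Define the *slope* of a pattern by
$$\mu=\min\Big\{a^\top d+\max_{j\notin J}(M^\top d)_j\ :\ \sum_i d_i=0,\quad d_i\ge0\text{ for }i\notin I,\quad\|d\|_\infty=1\Big\}.$$
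The slope of a given pattern depends on $a$ but not on $b$.

Say that $x$ has *margin* $r>0$ if $x_i\ge r$ for all $i\in I$ and $s_j\ge2nRr$ for all $j\in J$. Every point has some positive margin. If the pattern of $x$ has slope $\mu$, then:

**(i)** $f(w)\ge f(x)+\mu\|w-x\|_\infty$ for all $w\in\Delta_n$.

**(ii)** If $x$ has margin $r$, then some $w\in\Delta_n$ has $\|w-x\|_\infty=r$ and $f(w)=f(x)+\mu r$.

Both follow from the identity
$$f(w)-f(x)=a^\top(w-x)+\max_j\big[(M^\top(w-x))_j-s_j\big].$$
For (i), drop the indices $j\in J$ from the maximum and rescale $w-x$. For (ii), take $w=x+rd$, where $d$ attains $\mu$. The margin ensures $w\in\Delta_n$. Since $\|M^\top d\|_\infty\le nR$, the bracket is at most $-nRr$ for $j\in J$ and at least $-nRr$ for $j\notin J$. So dropping $J$ does not change the maximum.

Call a pattern *flat* if $0<\mu<t$. By Lemma 3, applied conditionally on $b$, the minimizer of $f$ is almost surely unique. Its slope is then positive by (ii). If that slope is at least $t$, then (i) gives the conclusion. It therefore suffices to bound the probability that some point has a flat pattern.

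**Step 2: shrink each cell.** Fix $a$. This determines which patterns are flat. For a pattern $P=(I,J)$, let the *cell* $C_P$ be the set of $b$ for which some $x\in\Delta_n$ has pattern $P$. By (i), a point with a flat pattern is the unique minimizer of $f$. Hence the cells of distinct flat patterns are disjoint.

Set
$$\delta=\frac{\tau^2}{11mR^2},\qquad r=\frac{\delta}{n}.$$
For a flat pattern $P=(I,J)$, let $x^\circ$ be the uniform distribution on $I$, and let $s^\circ$ equal $2R$ on $J$ and $0$ elsewhere. Define
$$c_P=-s^\circ-M^\top x^\circ,\qquad C'_P=(1-\delta)C_P+\delta c_P .$$
Let $\gamma$ be the law of $b$. We have $\|c_P\|^2\le9mR^2$ and $m\delta\le1/11$, so Lemma 4 gives
$$\gamma(C'_P)\ge\tfrac{10}{11}\,e^{-9/22}\,\gamma(C_P)\ge\tfrac12\gamma(C_P).\tag{2}$$

Take $b\in C_P$, witnessed by $x,v,s$ as in (1), and put
$$b'=(1-\delta)b+\delta c_P,\qquad x'=(1-\delta)x+\delta x^\circ,\qquad s'=(1-\delta)s+\delta s^\circ .$$
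Then
$$M^\top x'+b'=(1-\delta)v\mathbf 1-s' .$$
Thus, for the data $(a,b')$, the point $x'$ has slack vector $s'$ and the same pattern $P$. In particular $C'_P\subseteq C_P$, so the shrunken cells are also disjoint.

Moreover, $x'$ has margin $r$, because $x'_i\ge\delta/n=r$ on $I$ and $s'_j\ge2R\delta=2nRr$ on $J$. Since $P$ is flat, $x'$ is the minimizer by (i), and (ii) supplies a $(t,r)$-tie.

**Step 3: apply isolation.** For each fixed $a$, Step 2 shows that
$$\Pr_b[\text{some point has a flat pattern}]=\sum_{P\text{ flat}}\gamma(C_P)\le2\sum_{P\text{ flat}}\gamma(C'_P)\le2\Pr_b[f\text{ has a }(t,r)\text{-tie}].$$
Average over $a$. Then bound the right side by conditioning on $b$ and using Lemma 3 with $\phi=1/(\sqrt{2\pi}\,\tau)$. The failure probability is at most
$$\frac{16n\phi t}{r}=\frac{176}{\sqrt{2\pi}}\cdot\frac{n^2mR^2t}{\tau^3}\le\frac{71\,n^2mR^2t}{\tau^3}.\qquad∎$$

## 4. Proof of Theorem 1

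**Corollary 6 (row and column noise suffices).** *Let $M,R,\tau,a,b$ be as in Proposition 5, and let $A=M+a\mathbf 1^\top+\mathbf 1b^\top$. For all $t>0$,*
$$\Pr[\kappa(A)<t]\le71\,nmN^{3/2}R^2\,t/\tau^3 .$$

*Proof.* We have $\Phi(x,y)=f(x)+\tilde f(y)$, where $f$ is as in Proposition 5 and
$$\tilde f(y)=-b^\top y+\max_i(-My-a)_i .$$
The function $\tilde f$ has the same form as $f$, with data $(-M^\top,-b,-a)$. Apply Proposition 5 to both functions, with $t\sqrt N$ in place of $t$. The two failure bounds sum to the stated one. Outside the failure events, $\Phi$ has a unique minimizer $z^*=(x^*,y^*)$. Since $\Phi(z^*)=0$,
$$\Phi(z)\ge t\sqrt N\,\big(\|x-x^*\|_\infty+\|y-y^*\|_\infty\big)\ge t\,\|z-z^*\| .\qquad∎$$

It remains to find row and column noise inside $G$.

*Proof of Theorem 1.* The linear map $S(a,b)=a\mathbf 1^\top+\mathbf 1b^\top$ satisfies
$$\|S(a,b)\|_F\le\sqrt m\,\|a\|+\sqrt n\,\|b\|\le\sqrt N\,\|(a,b)\| .$$
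Let $a,b$ have independent $\mathcal N(0,\tau^2)$ entries, with $\tau=\sigma/\sqrt N$. The covariance $\Sigma$ of $S(a,b)\in\mathbb R^{nm}$ then satisfies $\Sigma\preceq\sigma^2\mathrm{Id}$. Let $G'$ be an independent centered Gaussian matrix with covariance $\sigma^2\mathrm{Id}-\Sigma$. Then $G'+S(a,b)$ has the law of $G$.

Condition on $G'$. Apply Corollary 6 with $M=\bar A+G'$ and $R=1+\Gamma$, where $\Gamma=\max_{i,j}|G'_{ij}|$. Averaging over $G'$ gives
$$\Pr[\kappa(A)<t]\le71\,nmN^3\,\mathbb E[R^2]\;t/\sigma^3 .$$
Each $G'_{ij}$ is a centered Gaussian of variance at most 1, so $\mathbb E\exp((G'_{ij})^2/4)\le\sqrt2$. By Jensen's inequality, $\exp(\mathbb E[\Gamma^2]/4)\le\sqrt2\,nm$. Hence
$$\mathbb E[R^2]\le2+8\ln(\sqrt2\,nm)\le8\ln(2nm).$$
Finally, $71\cdot8<600$. ∎

## 5. From the error bound to the algorithms

The deterministic arguments in this section are standard [2, 3, 4]. We include them to make the polynomial dependence on $\kappa$ explicit.

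Write $L=\|A\|$, $\kappa=\kappa(A)$ and $F(x,y)=(Ay,-A^\top x)$. The map $F$ is linear and skew-symmetric with norm $L$, and
$$\Phi(z)=\max_{u\in Z}\langle F(z),z-u\rangle=\max_{u\in Z}\langle F(z),-u\rangle .$$
So $\Phi$ is $2L$-Lipschitz and at most $2L$ on $Z$. The diameter of $Z$ is at most 2. For an equilibrium $z^*$ and any $z=(x,y)\in Z$, we have $\langle F(z),z-z^*\rangle=x^\top Ay^*-(x^*)^\top Ay\ge0$.

### OGDA and EGDA

Let $\Pi$ be the Euclidean projection onto $Z$. Both methods start at $w_0=z_1\in Z$ and iterate
$$w_k=\Pi\big(z_k-\eta F(\hat w_k)\big),\qquad z_{k+1}=\Pi\big(z_k-\eta F(w_k)\big).$$
OGDA takes $\hat w_k=w_{k-1}$, and EGDA takes $\hat w_k=z_k$.

**Lemma 7.** *Suppose $\kappa>0$, $\eta>0$ and $\eta L\le1/4$. Put $H=3+50/(\eta\kappa)^2$. For both methods and all $k\ge1$,*
$$\Phi(w_k),\ \Phi(z_{k+1})\le12L\,e^{-k/(2H)} .$$

*Proof.* Let $D_k=\|z_k-z^*\|$, $\alpha_k=\|z_k-w_k\|$ and $\beta_k=\|w_k-z_{k+1}\|$, so that $\beta_0=0$. The optimality conditions of the two projections give
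$$\eta\langle F(w_k),z_{k+1}-u\rangle\le\langle z_k-z_{k+1},z_{k+1}-u\rangle\quad\text{for all }u\in Z,\tag{3}$$
$$\eta\langle F(\hat w_k),w_k-z_{k+1}\rangle\le\langle z_k-w_k,w_k-z_{k+1}\rangle .$$
Add these with $u=z^*$. The right sides sum to $\frac12(D_k^2-D_{k+1}^2-\alpha_k^2-\beta_k^2)$. Using $\langle F(w_k),w_k-z^*\rangle\ge0$, we obtain
$$D_{k+1}^2\le D_k^2-\alpha_k^2-\beta_k^2+2\eta L\,\|\hat w_k-w_k\|\,\beta_k .$$
For both methods $\|\hat w_k-w_k\|\le\alpha_k+\beta_{k-1}$, so the last term is at most $\frac14(\alpha_k^2+\beta_{k-1}^2+2\beta_k^2)$. The potential $\Psi_k=D_k^2+\frac14\beta_{k-1}^2$ therefore satisfies
$$\Psi_k-\Psi_{k+1}\ge\tfrac18(\alpha_k+\beta_k)^2.\tag{4}$$

Next, replace $F(w_k)$ by $F(z_{k+1})$ in (3). This changes the left side by at most $2\eta L\beta_k$. Maximizing over $u$ gives
$$\eta\kappa D_{k+1}\le\eta\Phi(z_{k+1})\le2(\alpha_k+\beta_k)+2\eta L\beta_k\le\tfrac52(\alpha_k+\beta_k).$$
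With (4), this yields $\Psi_{k+1}\le(H-1)(\Psi_k-\Psi_{k+1})$, that is, $\Psi_{k+1}\le(1-1/H)\Psi_k$. Since $\Psi_1\le4$, we get $\Psi_{k+1}\le4e^{-k/H}$. Both $w_k$ and $z_{k+1}$ lie within $3\sqrt{\Psi_{k+1}}$ of $z^*$, and $\Phi$ is $2L$-Lipschitz. ∎

### IterSmooth

The subroutine Smoothing runs Nesterov's accelerated gradient method on a smooth approximation of $\Phi$. We use its standard worst-case guarantee, due to Nesterov [16] and given in this form in [3]:

> There is an absolute constant $C_0$ with the following property. For every game with equilibrium set $Z^*$, Smoothing started at $z\in Z$ with target $\epsilon'>0$ returns a point of gap less than $\epsilon'$ within $1+C_0L\operatorname{dist}(z,Z^*)/\epsilon'$ iterations.

This guarantee involves no condition number.

IterSmooth starts at $z_0$ with $\epsilon_0=\Phi(z_0)\le2L$. While $\Phi(z_i)\ge\epsilon$, it obtains $z_{i+1}$ by calling Smoothing from $z_i$ with target $\epsilon_{i+1}=\epsilon_i/\rho$. At each call, $\epsilon\le\Phi(z_i)\le\epsilon_i$, and so $\operatorname{dist}(z_i,Z^*)\le\min(\epsilon_i/\kappa,\,2)$. The total number $T$ of gradient iterations therefore satisfies
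$$T\le\big(1+\log_\rho(1+2L/\epsilon)\big)\,\big(1+C_0\rho LX\big),\qquad X=\min(1/\kappa,\ 2/\epsilon).\tag{5}$$

### Proof of Theorem 2

We have $L\le\sqrt{nm}\,(1+\max_{i,j}|G_{ij}|)$. The Gaussian tail bound and a union bound give
$$\Pr[L>\Lambda(q)]\le q\qquad\text{for }0<q<1.\tag{6}$$
By (6) and Theorem 1, with probability at least $1-p$ we have both $L\le\Lambda(p/2)$ and $\kappa\ge p/(2K)$. This event depends on neither $\epsilon$ nor the starting point. On it, $L/\kappa\le2\Lambda K/p$ and $1/(\eta\kappa)\le2\Lambda K/(\theta p)$. Substitute these bounds into (5) and Lemma 7. ∎

### A bound in expectation

**Corollary 8.** *In the smoothed model, for $0<\epsilon\le1/2$, IterSmooth satisfies*
$$\mathbb E\,T=O\big(nmK\log(nm/\epsilon)\log^2(1/\epsilon)\big).$$

*Proof.* By (5), $T=O\big((1+L)^2(1+X)\log(1/\epsilon)\big)$. By Theorem 1,
$$\mathbb E X\le1+\int_1^{2/\epsilon}\frac Ku\,du=1+K\ln(2/\epsilon).$$
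Since $\Lambda(\epsilon^2)^2=O(nm\log(nm/\epsilon))$, the event $L\le\Lambda(\epsilon^2)$ contributes at most the stated amount to $\mathbb E\,T$.

By (6), the complementary event has probability at most $\epsilon^2$. On it, use $X\le2/\epsilon$. Since $L\le\|A\|_F$, we have $\mathbb E(1+L)^4=O(n^2m^2)$. By Cauchy–Schwarz, this event contributes $O(nm\log(1/\epsilon))$. ∎
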